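\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{A short proof of the intersection homology K\"unneth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 55N33, 55U25; Secondary: 57N80

\noindent\textbf{Keywords:} intersection homology, K\"unneth theorem, cross product

\begin{abstract}
Friedman proved that $I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)$ computes the intersection homology of $X\times Y$ for product perversities between $\bar p+\bar q$ and $\bar p+\bar q+2$, the upper value being subject to a torsion condition. We give a short proof from the definitions. It uses no sheaves and does not compute the intersection homology of a join. Near each point, chains of low degree miss the central stratum, and in all remaining degrees both complexes are acyclic. We also prove that the range of perversities is sharp.
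\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the K\"unneth theorem for intersection homology. Goresky and MacPherson \cite{GM1,GM2} defined this theory by keeping only those chains of a stratified space whose contact with the singular strata is limited by a \emph{perversity}. The usual proof of the Eilenberg--Zilber theorem does not survive the restriction, since a face of an allowable simplex need not be allowable. In fact the K\"unneth formula can fail when a single perversity is used on $X$, $Y$, and $X\times Y$.

King \cite{Ki} proved the formula when one factor is a manifold, and Cohen, Goresky, and Ji \cite{CGJ} found conditions on a single perversity under which it holds for all pseudomanifolds. Friedman \cite{F09} then let the perversity on $X\times Y$ depend on the two factors separately. His theorem, restated below as Theorem~\ref{T: main}, contains both results and underlies the cup and cap products of \cite{FM}. Its simplest case is the following.

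\begin{corollary}
Let $\bar p,\bar q$ be Goresky--MacPherson perversities on stratified pseudomanifolds $X,Y$, and give the product of strata of codimensions $k$ and $l$ the perversity $Q(k,l)=\bar p(k)+\bar q(l)$. Then, over a principal ideal domain,
\[I^QH_*(X\times Y)\cong H_*\bigl(I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)\bigr).\]
\end{corollary}

The proof in \cite{F09} sheafifies both sides and, like \cite{CGJ}, views a product of cones $cL_1\times cL_2$ as the cone on the join of $L_1$ and $L_2$. The intersection homology of the join is computed in five ranges of degrees and matched term by term with the other side. One must then follow the tensor and torsion classes through the computation to see that the cross product induces the isomorphism. The proof in Friedman's book \cite[Section 6.4]{F20} replaces the sheaves by Mayer--Vietoris arguments, but it is still built on the computation for the join.

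We show that this computation is unnecessary. Take conical neighborhoods $U,V$ of points in singular strata $S,T$. Let $d$, $e$, and $D$ be codimension minus perversity for $S$, $T$, and $S\times T$. The cross product on $U\times V$ is defined when $D\leq d+e$, and there are two ranges to consider.
\begin{itemize}
\item Below degree $D$, no chain on either side touches $S\times T$. So in degrees $\leq D-2$ the comparison of homology takes place away from $S\times T$, where it is known by induction.
\item In degrees $\geq D-1$, every cycle in $U\times V$ bounds a cone. The tensor product has no homology above degree $d+e-3$, and only a torsion product in that degree.
\end{itemize}
So the cross product is a quasi-isomorphism if $D=d+e$ or $D=d+e-1$, and also if $D=d+e-2$ and the torsion product vanishes. These are exactly Friedman's three cases. Since the argument concerns the cross product itself, there is no map to identify afterwards. The passage from local to global is an induction on degree, which needs no covers with good intersections.

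Several ingredients have precedents. The two ranges are chain-level counterparts of the stalk and costalk conditions, which Goresky and MacPherson used for the middle perversity K\"unneth formula \cite[Section 6.3]{GM2}; compare also Lyubashenko's theorem that the external tensor product is $t$-exact \cite[Proposition 2.10]{Ly}. Covering the complement of $S\times T$ by two products is the first step of the join computation in \cite{F09}. Our local-to-global step is a homological relative of McCord's theorem on basis-like covers \cite{Mc}, and similar arguments are familiar from cosheaf theory \cite[Chapter VI]{Br}.

Section~\ref{S: background} recalls the definitions and three standard lemmas. The theorem is stated in Section~\ref{S: statement} and proved in Section~\ref{S: proof}. Section~\ref{S: other} shows that it is sharp and discusses superperversities. The standard lemmas are all proved here, one of them in the Appendix, so that the argument rests only on classical algebraic topology.

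\section{Background}\label{S: background}

Coefficients lie in a principal ideal domain $R$, and all chains are finite singular chains. We write $*$ for $\operatorname{Tor}_1^R$. The algebraic K\"unneth theorem \cite[Theorem 3B.5]{Ha} gives, for complexes $A,B$ of free modules, a natural exact sequence
\begin{equation}\label{E: alg}
0\to\bigoplus_{a+b=j}H_aA\otimes H_bB\to H_j(A\otimes B)\to\bigoplus_{a+b=j-1}H_aA*H_bB\to 0.
\end{equation}
In particular, tensoring with $B$ preserves quasi-isomorphisms of free complexes.

\paragraph{Pseudomanifolds.}
Let $cL$ be the open cone on $L$, with $c\emptyset$ a point. An $m$-dimensional \emph{stratified pseudomanifold} is a paracompact Hausdorff space with a closed filtration
\[X=X^m\supset X^{m-1}=X^{m-2}\supset\dots\supset X^{-1}=\emptyset\]
such that $X-X^{m-1}$ is dense and the following holds. Each $x\in X^{m-k}-X^{m-k-1}$ has an open neighborhood $U\cong\R^{m-k}\times cL$, where $L$ is a compact $(k-1)$-dimensional stratified pseudomanifold (empty if $k=0$) and $U\cap X^{m-k+j}$ corresponds to $\R^{m-k}\times cL^{j-1}$ for $0\leq j\leq k$. The connected components of $X^{m-k}-X^{m-k-1}$ are the \emph{strata} of codimension $k$. They are \emph{regular} if $k=0$ and \emph{singular} otherwise.

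We call $U$ a \emph{distinguished neighborhood}, $L$ its \emph{link}, and the stratum $S$ containing $x$ its \emph{central stratum}. The open set
\[U'=U-S\cong\R^{m-k}\times L\times(0,1)\]
meets only strata of codimension less than $k$. We identify $L$ with $\{0\}\times L\times\{1/2\}\subset U'$. Since $L$ is compact, shrinking the two factors of $U$ shows that the distinguished neighborhoods form a basis for the topology.

\paragraph{Intersection homology.}
Let $Z$ be any Hausdorff space partitioned into subsets, again called strata, and let each stratum $S$ carry an integer \emph{weight} $d(S)$. A simplex $\sigma:\Delta^i\to Z$ is \emph{allowable} if, for every $S$,
\[\sigma^{-1}(S)\subset\{(i-d(S))\text{-skeleton of }\Delta^i\}.\]
For $W\subset Z$, let $IC_*(W)$ consist of the chains $\xi$ in $W$ such that all simplices of $\xi$ and of $\bd\xi$ are allowable. Its homology is $IH_*(W)$. The reduced group $I\tilde H_j(W)$ is $IH_j(W)$ for $j\neq0$ and the kernel of the augmentation for $j=0$.

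A \emph{perversity} on a stratified pseudomanifold is an integer-valued function $\bar p$ on the strata that vanishes on the regular ones. The weights
\[d(S)=\codim S-\bar p(S)\]
give King's complex $I^{\bar p}C_*$ \cite{Ki}.

Directly from the definition, $IC_*(W_1)\cap IC_*(W_2)=IC_*(W_1\cap W_2)$, and
\begin{equation}\label{E: low}
IC_j(W-S)=IC_j(W)\qquad\text{for } j<d(S).
\end{equation}
For $W'\subset W$, the module $IC_j(W)/IC_j(W')$ embeds in the free module $C_j(W)/C_j(W')$, so it is free. Thus $IC_j(W)$ is free and has $IC_j(W')$ as a direct summand.

The next three lemmas are standard; see \cite{Ki,F07} and \cite[Chapters 4 and 5]{F20}. The first is proved in the Appendix.

\begin{lemma}[Mayer--Vietoris]\label{L: MV}
If $W_1,W_2\subset Z$ are open, the inclusion $IC_*(W_1)+IC_*(W_2)\subset IC_*(W_1\cup W_2)$ is a quasi-isomorphism.
\end{lemma}

\begin{lemma}[Cross product]\label{L: cross}
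Let $Z_1,Z_2$ have weights $d,e$, and give each stratum $S\times T$ of $Z_1\times Z_2$ a weight $D(S,T)\leq d(S)+e(T)$. For $W_\nu\subset Z_\nu$, the shuffle product restricts to a chain map
\[\epsilon:IC_*(W_1)\otimes IC_*(W_2)\to IC_*(W_1\times W_2).\]
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be allowable simplices of dimensions $a,b$. The simplices of $\epsilon(\sigma\otimes\tau)$ are of the form $(\sigma\eta_1,\tau\eta_2)$, where $\eta_1,\eta_2$ are simplicial and $(\eta_1,\eta_2):\Delta^{a+b}\to\Delta^a\times\Delta^b$ is injective. Suppose an interior point of a face $F$ maps into $S\times T$. Its images under $\eta_1,\eta_2$ are interior to the faces $\eta_1F,\eta_2F$, so
\[\dim F\leq\dim\eta_1F+\dim\eta_2F\leq(a-d(S))+(b-e(T))\leq a+b-D(S,T).\]
Hence these simplices are allowable. The formula $\bd\epsilon(\xi\otimes\zeta)=\epsilon(\bd\xi\otimes\zeta)\pm\epsilon(\xi\otimes\bd\zeta)$ takes care of boundaries.
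\end{proof}

Call $W\subset Z$ \emph{conical at $S$} if there is a map $h:W\times[0,1]\to W$ such that $h(\cdot,1)$ is the identity, $h(\cdot,0)$ is constant at a point of $S$, and $h(z,t)$ lies in the stratum of $z$ for all $t>0$. Scaling both factors of $\R^{m-k}\times cL$ shows that a distinguished neighborhood is conical at its central stratum. If $U$ is conical at $S$ and $V$ is conical at $T$, then $U\times V$ is conical at $S\times T$, by the product of the two contractions.

\begin{lemma}[Cones]\label{L: cone}
\begin{enumerate}
\item If $W$ is conical at $S$, then $I\tilde H_j(W)=0$ for $j\geq d(S)-1$.
\item Let $U$ be a distinguished neighborhood with central stratum $S$ and link $L$. Then $IH_j(L)\cong IH_j(U')$ for all $j$, and $IH_j(U')\cong IH_j(U)$ for $j\leq d(S)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $\Delta^{j+1}$ as the cone on $\Delta^j$ with initial vertex $v$. For a $j$-simplex $\sigma$, set $c\sigma(tu+(1-t)v)=h(\sigma(u),t)$. When $t>0$, this point lies in the stratum of $\sigma(u)$, and $tu+(1-t)v$ lies in the $(r+1)$-skeleton if $u$ lies in the $r$-skeleton. The vertex $v$ maps to $S$, which is allowed when $j+1\geq d(S)$. So in this range $c$ preserves allowability, and every reduced intersection cycle $\xi$ is the boundary of the intersection chain $c\xi$.

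(2) The evident deformation retraction $g:[0,1]\times U'\to U'$ onto $L$ keeps each point in its stratum. Apply Lemma~\ref{L: cross} with $[0,1]$ a single stratum of weight $0$ and with $D=d$. It shows that the prism operator $\xi\mapsto g_\#\epsilon([0,1]\otimes\xi)$ preserves intersection chains, which gives the first isomorphism. The second follows from \eqref{E: low}.
\end{proof}

\section{The K\"unneth theorem}\label{S: statement}

Let $X,Y$ be stratified pseudomanifolds. A \emph{product perversity} $Q$ assigns an integer to each pair of strata $S\subset X$, $T\subset Y$, with $Q(S,T)=0$ if both are regular. The complex $I^QC_*(X\times Y)$ is defined by giving $S\times T$ the weight
\[D(S,T)=\codim S+\codim T-Q(S,T).\]

\begin{theorem}[Friedman]\label{T: main}
Let $\bar p,\bar q$ be perversities on $X,Y$ with $\bar p(S)\leq\codim S-2$ and $\bar q(T)\leq\codim T-2$ on singular strata. Suppose that $Q$ satisfies the following for all strata $S,T$, of codimensions $k,l$.
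\begin{enumerate}
\item If $k=0$ or $l=0$, then $Q(S,T)=\bar p(S)+\bar q(T)$.
\item If $k,l>0$, then one of the following holds:
\begin{enumerate}
\item $Q(S,T)=\bar p(S)+\bar q(T)$;
\item $Q(S,T)=\bar p(S)+\bar q(T)+1$;
\item $Q(S,T)=\bar p(S)+\bar q(T)+2$, and the links $L_1,L_2$ of points of $S,T$ satisfy
\[I^{\bar p}H_{k-2-\bar p(S)}(L_1)*I^{\bar q}H_{l-2-\bar q(T)}(L_2)=0.\]
\end{enumerate}
\end{enumerate}
Then the cross product
\[\epsilon:I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)\to I^QC_*(X\times Y)\]
is a quasi-isomorphism.
\end{theorem}

\begin{remark}
For perversities depending only on codimension, this is the positive assertion of \cite[Theorem 3.2]{F09}. That theorem also asserts that the conclusion fails in general without the conditions on $Q$, which we prove in Proposition~\ref{P: sharp}. All links of a stratum have the same intersection homology \cite[Corollary 5.3.14]{F20}, so it does not matter whether (2c) is required of one pair of links or of all. We use it for all.
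\end{remark}

\begin{remark}
The theorem of Cohen, Goresky, and Ji is the case $\bar q=\bar p$, $Q(k,l)=\bar p(k+l)$. King's theorem is the case in which $Y$ has only regular strata, and it is not used in the proof.
\end{remark}

\section{Proof of Theorem \ref{T: main}}\label{S: proof}

Write $d,e,D$ for the weights of $S$, $T$, and $S\times T$. The hypotheses say that singular strata of $X$ and $Y$ have weight at least $2$, that $D=d+e$ if $S$ or $T$ is regular, and that otherwise
\[d+e-2\leq D\leq d+e,\]
with $D=d+e-2$ only if $I^{\bar p}H_{d-2}(L_1)*I^{\bar q}H_{e-2}(L_2)=0$. By Lemma~\ref{L: cross}, each pair of open sets $U\subset X$, $V\subset Y$ has a cross product
\[\epsilon_{U,V}:I^{\bar p}C_*(U)\otimes I^{\bar q}C_*(V)\to I^QC_*(U\times V).\]
Call $(U,V)$ \emph{good} if this is a quasi-isomorphism. We will show that every pair is good.

\subsection{The local step}

\begin{proposition}\label{P: local}
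Let $U\subset X$ and $V\subset Y$ be distinguished neighborhoods. If $(U',V)$, $(U,V')$, and $(U',V')$ are good, then so is $(U,V)$.
\end{proposition}

\begin{proof}
Let $S,T$ be the central strata. If both are regular, then $U$ and $V$ are euclidean spaces and all chains are allowable. Both sides then have homology $R$, generated by a point, and we are done. So assume that at least one is singular, whence $D\geq2$.

Let $A'\subset A$ be the intersection chain complexes of $U'\subset U$, and $B'\subset B$ those of $V'\subset V$. Put
\begin{align*}
P&=A\otimes B, & P'&=A'\otimes B+A\otimes B',\\
C&=I^QC_*(U\times V), & C'&=I^QC_*(U\times V-S\times T).
\end{align*}

\paragraph{Away from the central stratum.}
Since $A'$ and $B'$ are direct summands in each degree, the sequence
\[0\to A'\otimes B'\to(A'\otimes B)\oplus(A\otimes B')\to P'\to0\]
is exact. The cross product maps it to the corresponding sequence for $I^QC_*$ of the sets $U'\times V$ and $U\times V'$, whose intersection is $U'\times V'$ and whose union is $U\times V-S\times T$. By the hypothesis, the five lemma, and Lemma~\ref{L: MV},
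\begin{equation}\label{E: away}
\epsilon:P'\to C'\quad\text{is a quasi-isomorphism.}
\end{equation}

\paragraph{Degrees $j\leq D-2$.}
By \eqref{E: low}, $C'$ and $C$ coincide below degree $D$. So do $P'$ and $P$: if $a+b<D\leq d+e$, then $a<d$ or $b<e$, and so $A_a=A'_a$ or $B_b=B'_b$. Hence for $j\leq D-2$ the map $H_jP\to H_jC$ is the isomorphism $H_jP'\to H_jC'$ of \eqref{E: away}.

\paragraph{Degrees $j\geq D-1$.}
Since $U\times V$ is conical at $S\times T$ and $j\geq1$, Lemma~\ref{L: cone} gives $H_jC=0$. It remains to see that $H_jP=0$.

If $S$ is regular, then $H_jP\cong H_jB$, which vanishes by Lemma~\ref{L: cone} because $D=e$. The case of regular $T$ is symmetric. If both are singular, the same lemma shows that $H_*A$ vanishes above degree $d-2$ and $H_*B$ above degree $e-2$. By \eqref{E: alg}, $H_*P$ vanishes above degree $d+e-3$, and
\begin{equation}\label{E: tor}
H_{d+e-3}P\cong H_{d-2}A*H_{e-2}B\cong I^{\bar p}H_{d-2}(L_1)*I^{\bar q}H_{e-2}(L_2).
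\end{equation}
Now $j\geq D-1\geq d+e-3$, with equality throughout only in case (2c), where \eqref{E: tor} is zero.
\end{proof}

\subsection{Induction steps}

\begin{proposition}\label{P: global}
Let $U_0\subset X$ and $V_0\subset Y$ be open. If every pair of distinguished neighborhoods $U\subset U_0$, $V\subset V_0$ is good, then so is $(U_0,V_0)$.
\end{proposition}

\begin{proof}
Let $K(U,V)$ be the algebraic mapping cone of $\epsilon_{U,V}$, viewed as a subcomplex of $K(X,Y)$, and put $G_i(U,V)=H_iK(U,V)$. A pair is good exactly when all its $G_i$ vanish. For open sets $U_1,U_2,V$, the sequence
\[0\to K(U_1\cap U_2,V)\to K(U_1,V)\oplus K(U_2,V)\to K(U_1,V)+K(U_2,V)\to0\]
is exact, because the corresponding sequences of intersection chains in $X$ and $X\times Y$ are exact and $I^{\bar q}C_*(V)$ is free. By Lemma~\ref{L: MV}, applied in $X$ and in $X\times Y$, the inclusion of its last term into $K(U_1\cup U_2,V)$ is a quasi-isomorphism. So we have an exact sequence
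\begin{equation}\label{E: MV}
G_i(U_1,V)\oplus G_i(U_2,V)\to G_i(U_1\cup U_2,V)\to G_{i-1}(U_1\cap U_2,V).
\end{equation}

We show by induction on $i$ that $G_i(U,V)=0$ for \emph{all} open $U\subset U_0$ and $V\subset V_0$. This is trivial for $i<0$. Assume it for $i-1$. For fixed $V$, the sets $U$ with $G_i(U,V)=0$ are then closed under finite unions by \eqref{E: MV}, and hence under all unions, since chains have compact support. The same holds with the two variables exchanged. Every open set is a union of distinguished neighborhoods. So $G_i(U,V)=0$ first for arbitrary $U$ and distinguished $V$, and then for arbitrary $U$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
A pair with an empty member is good. For any other pair $(U,V)$, let its \emph{depth} be the largest value of $\codim S+\codim T$ over the strata $S\times T$ that meet $U\times V$. If some pair is not good, choose one of least depth. By Proposition~\ref{P: global}, we may take it to be a pair $(U,V)$ of distinguished neighborhoods. By Proposition~\ref{P: local}, one of $(U',V)$, $(U,V')$, $(U',V')$ is not good. That pair has smaller depth, a contradiction.
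\end{proof}

\section{Other perversities}\label{S: other}

\paragraph{Sharpness.}
We now let perversities depend only on codimension, and show that none of the conditions on $Q$ can be dropped, even if one asks only for an abstract isomorphism.

\begin{proposition}\label{P: sharp}
Let $k,l\geq2$, $0\leq\bar p(k)\leq k-2$, and $0\leq\bar q(l)\leq l-2$. In each of the following cases there are stratified pseudomanifolds $X,Y$ with $I^QH_*(X\times Y)\not\cong H_*(I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y))$.
\begin{enumerate}
\item $Q(k,0)\neq\bar p(k)$ or $Q(0,l)\neq\bar q(l)$.
\item $Q(k,l)>\bar p(k)+\bar q(l)+2$.
\item $Q(k,l)<\bar p(k)+\bar q(l)$.
\item $Q(k,l)=\bar p(k)+\bar q(l)+2$, and the torsion product in \textup{(2c)} is nonzero for some compact stratified pseudomanifolds $L_1,L_2$ of dimensions $k-1,l-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $d=k-\bar p(k)$, $e=l-\bar q(l)$, and $D=k+l-Q(k,l)$, so that $2\leq d\leq k$ and $2\leq e\leq l$. In cases (1)--(3), let $L_1$ be the disjoint union of two $(k-1)$-tori and $L_2$ that of two $(l-1)$-tori. Their homology is free, of rank at least $2$ in each degree from $0$ to the dimension.

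(1) By symmetry, suppose $Q(k,0)\neq\bar p(k)$. Let $X=cL_1$ and let $Y$ be a point. The two sides are the intersection homology of $cL_1$ with weights $k-Q(k,0)$ and $d$ at the vertex. By Lemma~\ref{L: cone}, for weight $\delta$ the $j$th group has rank at least $2$ exactly when $0\leq j\leq\min(\delta-2,k-1)$. Since $0\leq d-2<k-1$, no $\delta\neq d$ gives the same range as $d$.

In the other cases take $X=U=cL_1$ and $Y=V=cL_2$, with the notation of Proposition~\ref{P: local}.

(2) By \eqref{E: alg}, $H_{d+e-4}P$ contains $H_{d-2}(L_1)\otimes H_{e-2}(L_2)$, which has rank at least $4$. But $d+e-4\geq D-1$, so $H_{d+e-4}C$ has rank at most $1$ by Lemma~\ref{L: cone}.

(3) We may assume that case (1) does not occur. Then Theorem~\ref{T: main} applies to the three pairs containing $U'$ or $V'$, so \eqref{E: away} holds. We have $H_jP=0$ for $j\geq d+e-2$. On the other hand, $d+e-1\leq D-2$, so
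\[H_{d+e-1}C\cong H_{d+e-1}C'\cong H_{d+e-1}P'\cong H_{d+e}(P/P').\]
Now $P/P'=(A/A')\otimes(B/B')$, and the factors vanish below degrees $d$ and $e$. So the last group is
\[H_d(A/A')\otimes H_e(B/B')\cong H_{d-1}(L_1)\otimes H_{e-1}(L_2)\neq0,\]
by Lemma~\ref{L: cone} and the exact sequences of the pairs.

(4) Here $H_{d+e-3}P\neq0$ by \eqref{E: tor}, while $H_{d+e-3}C=0$ because $d+e-3=D-1\geq1$. This case occurs, for example, with $R=\Z$, $L_1=L_2=\R P^3$, and $\bar p(4)=\bar q(4)=1$.
\end{proof}

\paragraph{Superperversities.}
To treat perversities with $\bar p(S)>\codim S-2$, Friedman works modulo the simplices contained in the union $\Sigma$ of the singular strata, and imposes allowability on the simplices that remain. On the product, $\Sigma=(\Sigma_X\times Y)\cup(X\times\Sigma_Y)$. Theorem~\ref{T: main} then holds for all $\bar p$ and $\bar q$; see \cite[Section 5]{F09} and \cite[Theorem 6.4.7]{F20}.

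The proof above gives this version too. The quotient of the singular complex is still free. The cross product, the subdivision and prism operators, and the cone operator toward a singular point all descend to it, so the proofs of Lemmas~\ref{L: MV}--\ref{L: cone} still apply. The one change is that a singular cone point is now the zero chain, so Lemma~\ref{L: cone}(1) holds for unreduced homology when $S$ is singular. Section~\ref{S: proof} used the bounds $d,e\geq2$ only to pass from reduced to unreduced homology, so they can be dropped.

\appendix

\section{Appendix: The Mayer--Vietoris lemma}

For completeness we prove Lemma~\ref{L: MV} for arbitrary weights. This is a version of the standard subdivision argument; compare \cite{F07} and \cite[Section 4.4]{F20}.

\begin{proof}[Proof of Lemma \ref{L: MV}]
Let $\sd$ be barycentric subdivision and $\Theta$ the usual homotopy, with $\bd\Theta+\Theta\bd=1-\sd$ \cite[proof of Proposition 2.21]{Ha}. Neither operator enlarges supports.

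Let $\sigma$ be an allowable $i$-simplex. A simplex of $\sd\sigma$ is the restriction of $\sigma$ to some $[b_i,\dots,b_0]$, where $b_j$ is the barycenter of the $j$-dimensional member of a flag of faces of $\Delta^i$. This simplex meets the $r$-skeleton of $\Delta^i$ in $[b_r,\dots,b_0]$, and its last face $[b_i,\dots,b_1]$ meets that skeleton in $[b_r,\dots,b_1]$. Thus \emph{every simplex of $\sd\sigma$ is allowable, and so is its last face}.

The simplices of $\Theta\sigma$ come, by projection to $\Delta^i$, from the $(i+1)$-simplices of a triangulation of $\Delta^i\times[0,1]$. In it, the product of the $r$-skeleton with $[0,1]$ is a subcomplex of dimension at most $r+1$, so these simplices are allowable too. As $\bd\sd=\sd\bd$ and $\bd\Theta=1-\sd-\Theta\bd$, both operators preserve intersection chains. They therefore act on the quotient
\[IC_*(W_1\cup W_2)\big/\bigl(IC_*(W_1)+IC_*(W_2)\bigr).\]
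To show that this quotient is acyclic, it suffices to show that each element is killed by a power of $\sd$.

Let $\xi\in IC_*(W_1\cup W_2)$. Its support is compact Hausdorff, so it is a union $E_1\cup E_2$ of compact sets with $E_\nu\subset W_\nu$. For each simplex $\sigma$ of $\xi$, the compact sets $\sigma^{-1}(E_\nu)$ and $\sigma^{-1}(Z-W_\nu)$ are disjoint. Hence, for some $N\geq1$, every simplex of $\eta=\sd^N\xi$ that meets $E_\nu$ lies in $W_\nu$. Let $\eta_1$ be the sum of the terms of $\eta$ whose last vertex lies in $E_1$, and let $\eta_2=\eta-\eta_1$. Then $\eta_\nu$ is supported in $W_\nu$.

A non-allowable face of a simplex of $\eta$ is not its last face, so it has the same last vertex as that simplex. A non-allowable simplex of $\bd\eta_1$ therefore has its last vertex in $E_1$, and one of $\bd\eta_2$ has its last vertex outside $E_1$. These cannot cancel each other in $\bd\eta$, which has no non-allowable simplices, so there are none. Thus $\eta_\nu\in IC_*(W_\nu)$ for $\nu=1,2$.
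\end{proof}

\end{document}
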